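\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\lh}{\operatorname{\ell g}}
\newcommand{\rest}{{\restriction}}
\newcommand{\gH}{{\mathfrak H}_{\lambda,\theta,\kappa}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Then}{\underline{Then}}

\begin{document}

\title[Omitting a complete bipartite graph]{Universal graphs omitting a
complete bipartite graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
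Shelah determined, under GCH, the infinite cardinals
$\lambda\ge\theta\ge\kappa$ for which there is a universal graph among the
$K_{\kappa,\theta}$-free graphs of cardinality $\lambda$. We give a short
self-contained proof, under his hypotheses on cardinal arithmetic, for both
weak and strong embeddings. The main point is that a single diagonalization
gives every non-existence result with $\cf(\kappa)<\cf(\lambda)$. No diamonds,
stationary sets or model theory are needed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent\S0\quad Introduction

\medskip\noindent\S1\quad No we-universal
\begin{quote}
[We find sets with few common neighbours and place them along the branches of
a tree. This handles $\cf(\kappa)<\cf(\lambda)$. A bipartite form of an
argument of Galvin handles $\kappa=\theta$, $\cf(\kappa)=\cf(\lambda)$.]
\end{quote}

\medskip\noindent\S2\quad Existence of ste-universals
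\begin{quote}
[We write down one graph for successor $\lambda$ and one for singular
$\lambda$.]
\end{quote}

\medskip\noindent\S3\quad The characterization
\begin{quote}
[We check that no case is left.]
\end{quote}

\section{Introduction}

Let $\gH$ be the class of graphs with $\lambda$ nodes which omit
$K_{\kappa,\theta}$, that is, have no subgraph isomorphic to the complete
bipartite graph with sides of cardinalities $\kappa$ and $\theta$. We ask when
one member of $\gH$ contains all the others as subgraphs (it is then
we-universal) or as induced subgraphs (ste-universal). The answer is due to
Shelah \cite[0.1, 3.5, 3.15]{Sh}, and our aim is to prove it simply.

\begin{theorem}\label{main}
Let $\lambda\ge\theta\ge\kappa\ge\aleph_0$, and consider the statements:
\begin{enumerate}
\item[$(a)$] $\gH$ has a ste-universal member;
\item[$(b)$] $\gH$ has a we-universal member;
\item[$(c)$] some member of $\gH$ weakly embeds all the bipartite members.
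\end{enumerate}

\noindent
1) For $\lambda$ strong limit, each of $(a),(b),(c)$ is equivalent to
\begin{enumerate}
\item[$(d)_1$] $\cf(\lambda)\le\cf(\kappa)$, and either $\kappa<\theta$ or
$\cf(\lambda)<\cf(\theta)$.
\end{enumerate}

\noindent
2) For $\lambda=\mu^+=2^\mu$ with $2^{<\mu}=\mu$, each of $(a),(b),(c)$ is
equivalent to
\begin{enumerate}
\item[$(d)_2$] $\theta=\lambda$ and $\mu^\kappa=\mu$.
\end{enumerate}
\end{theorem}

Under GCH the two parts cover every $\lambda$.

\begin{remark}
Part (2) is stated in two incompatible ways in \cite{Sh}. Clause (2)(a) of
Theorem 0.1 there denies that a ste-universal ever exists in this case, while
Theorem 3.15(2) there asserts that one exists exactly when $(d)_2$ holds. The
second version is the correct one, and it is the one stated above. Indeed
Claim \ref{succ} refutes the first: under GCH take $\kappa=\aleph_0$,
$\mu=\aleph_1$ and $\theta=\lambda=\aleph_2$.
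\end{remark}

The subject starts with Rado's universal graphs \cite{Ra}. Komj\'ath and Pach
\cite{KP} derived from $\diamondsuit_{\omega_1}$ that
${\mathfrak H}_{\aleph_1,\aleph_1,\aleph_0}$ has no we-universal. Later results
of Shelah and of Shafir in this direction are surveyed in \cite[\S0]{Sh}.
Kojman \cite{Kj} ruled out ste-universals under certain failures of GCH. The
parallel problem for omitted cliques was solved under GCH by Komj\'ath and
Shelah \cite{KS}.

The only earlier proof of Theorem \ref{main} known to us is that of \cite{Sh},
and most of its length goes into non-existence. It uses a family of guessing
principles \cite[2.6]{Sh} and has separate arguments for
\begin{itemize}
\item $\theta=\kappa^+$ \cite[1.4]{Sh}, in three cases;
\item $\theta$ a limit cardinal \cite[2.2]{Sh};
\item $\theta^+<\lambda$ \cite[2.4]{Sh}, by Fodor's lemma;
\item $\lambda=\mu^+$ and $\cf(\kappa)=\cf(\mu)$ \cite[3.8]{Sh};
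\item $\lambda=\mu^+$ and $\cf(\kappa)\ne\cf(\mu)$ \cite[3.12(1)]{Sh}, again in
three cases, using the diamond theorem of \cite{Sh2}.
\end{itemize}
Here Claims \ref{local} and \ref{tree} replace all of these. The idea is not to
insist on a set with few common neighbours outright. We allow exceptional
common neighbours, provided that each of them is declared at some level of a
tree. A branch of the tree can then be steered away from the exceptions.

The other ingredients are adapted from earlier work. Guessing an embedding
along a branch is Shelah's simple black box, and the treatment of limit
$\theta$ is that of \cite[2.2]{Sh}. Claim \ref{equal} is a bipartite form of
Galvin's argument and its extension in \cite[Lemmas 2, 3]{KS}; compare
\cite[3.4]{Sh}. Claim \ref{succ} combines the layers of
\cite[3.7, 3.12(4)]{Sh} with the familiar coding of a graph by $0$--$1$
sequences, in the manner of Rado. In Claim \ref{sing} we glue graphs along
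common initial segments, as in \cite[Lemma 1]{KS} and \cite[3.1]{Sh}, and use
the labels on $\kappa$-sets from \cite[3.2]{Sh}; the gluing is done in one
step, for $\theta<\lambda$ and $\theta=\lambda$ together. None of the results
just cited is used in the proofs. We do not treat the further theorems of
\cite{Sh}, which have other hypotheses.

\bigskip
\centerline{$*\qquad*\qquad*$}
\bigskip

\begin{definition}
1) Graphs have no loops. A \emph{weak embedding} is an injection which takes
edges to edges. It is \emph{strong} if it also takes non-edges to non-edges.

\noindent
2) A graph $G^*\in\gH$ is \emph{we-universal} (\emph{ste-universal}) if every
member of $\gH$ has a weak (strong) embedding into $G^*$.

\noindent
3) For a set $A$ of nodes of $G$, let $N_G(A)$ be the set of nodes adjacent to
all members of $A$. Thus $G$ omits $K_{\kappa,\theta}$ iff $|N_G(A)|<\theta$
whenever $|A|=\kappa$.
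\end{definition}

\begin{notation}
We write $[X]^\chi$ for the set of subsets of $X$ of cardinality $\chi$, and
$f[X]$ for the image of $X$. The sequences from $X$ of length $\alpha$, and of
length $<\alpha$, form the sets ${}^\alpha X$ and ${}^{\alpha>}X$. The length
of $s$ is $\lh(s)$. For finite $n$ we let $n^+=n+1$, and $\aleph_0$ counts as a
strong limit cardinal.
\end{notation}

\begin{convention}
Throughout, $\lambda\ge\theta\ge\kappa\ge\aleph_0$ and $\sigma=\cf(\kappa)$. If
$\kappa$ is regular, let $\kappa_i=1$ for $i<\sigma$. Otherwise let
$\langle\kappa_i:i<\sigma\rangle$ be an increasing sequence of regular
cardinals $>\sigma$ with limit $\kappa$.
\end{convention}

We use the following standard facts freely.

\begin{observation}\label{facts}
1) For $S\subseteq\sigma$, the sum $\sum_{i\in S}\kappa_i$ is $<\kappa$ if $S$
is bounded, and is $\kappa$ otherwise.

\noindent
2) For infinite $\chi$, the union of a chain of sets of cardinality $<\chi$ has
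cardinality $\le\chi$.

\noindent
3) If $2^{<\lambda}=\lambda$, then only $\lambda$ sets are included in
$\alpha\times\alpha$ for some $\alpha<\lambda$. Hence $\lambda$ has only
$\lambda$ bounded subsets, and $\lambda^\chi\le\lambda$ for
$\chi<\cf(\lambda)$.
\end{observation}

\section{No we-universal}

We first work inside the would-be universal graph. The sets $Y(X)$ below are
the exceptions mentioned in the introduction.

\begin{claim}\label{local}
Assume that $G^*$ is a graph on $\lambda$ omitting $K_{\kappa,\theta}$, that
$\kappa\le\mu<\lambda$, and that one of the following holds:
\begin{enumerate}
\item[$(A)$] $\theta$ is a limit cardinal;
\item[$(B)$] $\mu$ has at most $\mu$ bounded subsets of cardinality $\kappa$,
and either $\theta\le\mu$, or $\theta=\mu^+$ and $\cf(\mu)\le\kappa$.
\end{enumerate}
\Then\ there are sets $Y(X)\subseteq\lambda$ of cardinality $\le\mu$, for
$X\in[\lambda]^\mu$, with the following property. Given $X_i\in[\lambda]^\mu$
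for $i<\sigma$, we can find $a_i\subseteq X_i$ with $|a_i|\le2\kappa_i$ such
that
\[
Z=N_{G^*}\Bigl(\bigcup_{i<\sigma}a_i\Bigr)\setminus\bigcup_{i<\sigma}Y(X_i)
\quad\text{satisfies}\quad |Z|^+<\theta .
\]
\end{claim}

\begin{proof}
Write $N$ for $N_{G^*}$. Given the $X_i$, we can choose by recursion pairwise
disjoint $b_i\subseteq X_i$ with $|b_i|=\kappa_i$. Their union $b$ has
cardinality $\kappa$, so $|N(b)|<\theta$. In case $(A)$ it suffices to take
$Y(X)=\emptyset$ and $a_i=b_i$.

Assume $(B)$; we shall get $Z=\emptyset$. Define $Y(X)$, and the \emph{small}
sets of nodes, as follows.
\begin{itemize}
\item If $\kappa=\mu$, let $Y(X)=N(X)$. Small means of cardinality $\le1$.
\item If $\kappa<\mu$, well-order $X$ in type $\mu$, and let $Y(X)$ be the union
of the sets $N(A)$ for bounded $A\in[X]^\kappa$. Small means of cardinality
$<\mu$.
\end{itemize}
By $(B)$, $|Y(X)|\le\mu$, and every set of cardinality $<\theta$ is the union of
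$\kappa$ small (possibly empty) sets. Moreover:
\begin{enumerate}
\item[$(*)$] if $S$ is small and disjoint from $Y(X)$, then some $x\in X$ has no
neighbour in $S$.
\end{enumerate}
[Why? For $\kappa=\mu$ this is the definition of $Y(X)$. For $\kappa<\mu$, each
$y\in S$ has $<\kappa$ neighbours in each proper initial segment of $X$, hence
$\le\kappa$ neighbours in $X$; and $|S|\cdot\kappa<\mu$.]

\smallskip
Now write $N(b)\setminus\bigcup_{i<\sigma}Y(X_i)$ as the union of small sets
$S_{i,\varepsilon}$, for $i<\sigma$ and $\varepsilon<\kappa_i$. By $(*)$ choose
$x_{i,\varepsilon}\in X_i$ with no neighbour in $S_{i,\varepsilon}$, and let
$a_i=b_i\cup\{x_{i,\varepsilon}:\varepsilon<\kappa_i\}$. A member of $Z$ would
lie in some $S_{i,\varepsilon}$ and be adjacent to $x_{i,\varepsilon}$. So
$Z=\emptyset$.
\end{proof}

\begin{claim}\label{tree}
Assume $2^{<\lambda}=\lambda$ and $\cf(\kappa)<\cf(\lambda)$, and that some
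cardinal $\mu$ with $\kappa\le\mu<\lambda$ satisfies $(A)$ or $(B)$ of
\ref{local}. \Then\ for every $G^*\in\gH$, some bipartite $G\in\gH$ has no weak
embedding into $G^*$.
\end{claim}

\begin{proof}
We may take $G^*$ to be a graph on $\lambda$. Fix $X\mapsto Y(X)$ as in
\ref{local}. Let $\cF$ be the set of injective functions $p$ such that
$|\Dom(p)|=\mu$ and $p\subseteq\alpha\times\alpha$ for some $\alpha<\lambda$. By
\ref{facts}(3), $|{}^\sigma\cF|\le\lambda$. Also:
\begin{enumerate}
\item[$(*)_1$] every injection $g:\lambda\to\lambda$ extends more than $\mu$
members of $\cF$.
\end{enumerate}
[Why? The sets $\{\xi<\alpha:g(\xi)<\alpha\}$ increase with $\alpha<\lambda$ and
have union $\lambda$. So one of them has cardinality $\ge\mu$. Restrict $g$ to
its subsets of cardinality $\mu$.]

\smallskip
For $\eta\in{}^\sigma\cF$ apply \ref{local} to the sets $X_i=\Rang(\eta(i))$,
getting $a_{\eta,i}$ $(i<\sigma)$ and $Z_\eta$. We define $G$. Its \emph{lower}
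nodes are the members of ${}^{\sigma>}\cF\times\lambda$. Its \emph{upper} nodes
form pairwise disjoint sets $W_\eta$, for $\eta\in{}^\sigma\cF$, with
$|W_\eta|=|Z_\eta|^+<\theta$. The edges join each node of $W_\eta$ to each node
of
\[
C_\eta=\{(\eta\rest i,\xi): i<\sigma,\ \xi\in\Dom(\eta(i)),\
\eta(i)(\xi)\in a_{\eta,i}\}.
\]
So $G$ is bipartite and has $\lambda$ nodes.
\begin{enumerate}
\item[$(*)_2$] $G$ omits $K_{\kappa,\theta}$.
\end{enumerate}
[Why? We have $|C_\eta|\le\kappa$, and if $\eta(j)\ne\rho(j)$ then
$|C_\eta\cap C_\rho|\le\sum_{i\le j}2\kappa_i<\kappa$. In a copy of
$K_{\kappa,\theta}$, one side $P$ consists of lower nodes and the other side $Q$
of upper nodes. As $|P|\ge\kappa$, the set $Q$ lies in a single $W_\eta$. Then
$|Q|<\theta$, and $P\subseteq C_\eta$ gives $|P|\le\kappa\le|Q|<\theta$. So
neither side has cardinality $\theta$.]

\smallskip
Suppose that $f$ is a weak embedding of $G$ into $G^*$. We choose
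$\eta(i)\in\cF$ by recursion on $i<\sigma$, writing $Y_i=Y(\Rang(\eta(i)))$. At
stage $i$ let
\[
\Lambda_i=\Bigl\{\rho\in{}^\sigma\cF:
f[W_\rho]\cap\bigcup_{j<i}Y_j\ne\emptyset\Bigr\}.
\]
The sets $f[W_\rho]$ are pairwise disjoint, so $|\Lambda_i|\le\mu$. By $(*)_1$
we can choose $\eta(i)\in\cF$ such that
\begin{enumerate}
\item[$(i)$] $\eta(i)$ is a restriction of the function
$\xi\mapsto f(\eta\rest i,\xi)$;
\item[$(ii)$] $\eta(i)\ne\rho(i)$ for all $\rho\in\Lambda_i$.
\end{enumerate}
By $(i)$, $f[C_\eta]=\bigcup_{i<\sigma}a_{\eta,i}$, so $f[W_\eta]$ consists of
common neighbours of this set. By $(ii)$, $\eta\notin\Lambda_{i+1}$, so
$f[W_\eta]$ misses $Y_i$, for every $i<\sigma$. Together these give
$f[W_\eta]\subseteq Z_\eta$, which is impossible as $|W_\eta|>|Z_\eta|$.
\end{proof}

When $\cf(\kappa)=\cf(\lambda)$ the tree above has too many branches. For
$\kappa=\theta$ we use instead a tree with no branch of length $\sigma$.

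\begin{claim}\label{equal}
Assume $2^{<\lambda}=\lambda$, $\kappa=\theta$ and $\cf(\kappa)=\cf(\lambda)$.
\Then\ for every $G^*\in\gH$, some bipartite $G\in\gH$ has no weak embedding
into $G^*$.
\end{claim}

\begin{proof}
Again let $G^*$ be a graph on $\lambda$. Call a sequence
$\langle a_i:i<j\rangle$, where $j\le\sigma$, \emph{good} if the $a_i$ are
pairwise disjoint bounded subsets of $\lambda$, $|a_i|=\kappa_i$, and $a_i$ is
completely joined in $G^*$ to $a_{i'}$ whenever $i$ is even and $i'$ is odd. No
good sequence has length $\sigma$, since $G^*$ omits $K_{\kappa,\kappa}$. Let
$T$ be the tree of good sequences. By \ref{facts}(3), $|T|\le\lambda$.

Take pairwise disjoint sets $B_t$ $(t\in T)$ with $|B_t|=\kappa_{\lh(t)}$. Join
$B_s$ completely to $B_t$ when $s,t$ are comparable and their lengths have
opposite parity, and add $\lambda$ isolated nodes. This gives a bipartite graph
$G$ of cardinality $\lambda$.

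Suppose $P,Q$ are the sides of a $K_{\kappa,\kappa}$ in $G$. If one side met both
$B_s$ and $B_t$ with $s,t$ incomparable, the other side would lie in
$\bigcup_{i<\lh(s)}B_{s\rest i}$, which has cardinality $<\kappa$. Hence the $t$
for which $B_t$ meets $P\cup Q$ form a chain. Their lengths are unbounded in
$\sigma$, as $|P|=\kappa$. So their union is a good sequence of length $\sigma$,
a contradiction. Thus $G\in\gH$.

Suppose $f$ is a weak embedding of $G$ into $G^*$. Given a good sequence
$t_j=\langle a_i:i<j\rangle$ with $j<\sigma$, choose a bounded
$a_j\subseteq f[B_{t_j}]$ of cardinality $\kappa_j$. This is possible because
$\kappa_j$ is $1$ or a regular cardinal $>\cf(\lambda)$. As $f$ is injective and
preserves edges, the sequence remains good throughout this recursion. We reach a
good sequence of length $\sigma$, a contradiction.
\end{proof}

\section{Existence of ste-universals}

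\begin{definition}
A set $V$ of nodes of $G$ is \emph{$\chi$-closed} if $N_G(A)\subseteq V$ for
every $A\in[V]^\kappa$ with $|N_G(A)|\le\chi$.
\end{definition}

\begin{observation}\label{closed}
If $\chi$ is infinite and $\chi^\kappa=\chi$, then every set of $\chi$ nodes is
included in a $\chi$-closed set of cardinality $\chi$.
\end{observation}

\begin{proof}
Add all the required sets $N_G(A)$, and repeat this $\kappa^+$ times. Note that
$\kappa^+\le\chi$.
\end{proof}

\begin{claim}\label{succ}
Assume $\theta=\lambda=\mu^+$ and $\mu^\kappa=\mu=2^{<\mu}$. \Then\ $\gH$ has a
ste-universal member.
\end{claim}

\begin{proof}
By recursion on $\alpha<\lambda$, let $U_\alpha$ be the set of triples
$(\alpha,a,s)$ such that
\[
s\in{}^{\mu>}2,\qquad a\subseteq U_{<\alpha},\qquad
|a\cap U_{\le\beta}|<\kappa\ \text{ for all }\beta<\alpha .
\]
Here $U_{<\alpha}$ and $U_{\le\beta}$ are the obvious unions. Such a set $a$ has
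cardinality $\le\kappa$, so by induction $|U_\alpha|=\mu$. Let $G^*$ be the graph
on $U_{<\lambda}$ obtained by joining $(\alpha,a,s)$ to the members of $a$, and
to those $(\alpha,b,t)\in U_\alpha$ for which $\lh(t)<\lh(s)$ and $s(\lh(t))=1$.

Any set $A$ of $\kappa$ nodes lies in some $U_{\le\beta}$. A node outside
$U_{\le\beta}$ has $<\kappa$ neighbours in it, so
$N_{G^*}(A)\subseteq U_{\le\beta}$. Hence $G^*\in\gH$.

Let $G\in\gH$. By \ref{closed}, $G$ is the union of an increasing sequence
$\langle V_\alpha:\alpha<\lambda\rangle$ of $\mu$-closed sets of cardinality
$\mu$. As $\theta=\mu^+$, a node outside $V_\beta$ has $<\kappa$ neighbours in
$V_\beta$. We define $f$ on $V_\alpha\setminus V_{<\alpha}$, with values in
$U_\alpha$, by recursion on $\alpha$. List this set without repetitions as
$\langle x_\xi:\xi<\mu_\alpha\rangle$, where $\mu_\alpha\le\mu$, and put
\[
f(x_\xi)=\bigl(\alpha,\
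\{f(y):y\in V_{<\alpha}\text{ is adjacent to }x_\xi\},\ s_\xi\bigr),
\]
where $s_\xi\in{}^\xi2$ takes the value $1$ at $\zeta$ iff $x_\zeta$ is adjacent
to $x_\xi$. For $\beta<\alpha$ we have $f(y)\in U_{\le\beta}$ iff $y\in V_\beta$,
so this triple does belong to $U_\alpha$. Its first coordinate and the length of
its third determine $x_\xi$, so $f$ is injective. By the definition of the edges
of $G^*$, it is a strong embedding.
\end{proof}

\begin{claim}\label{sing}
Assume that $\lambda$ is strong limit, $\cf(\lambda)\le\cf(\kappa)$, and either
$\kappa<\theta$ or $\cf(\lambda)<\cf(\theta)$. \Then\ $\gH$ has a ste-universal
member.
\end{claim}

\begin{proof}
Let $\tau=\cf(\lambda)$. The last assumption excludes $\kappa=\lambda$, so
$\tau\le\kappa<\lambda$. Choose infinite cardinals $\lambda_i<\lambda$ $(i<\tau)$
with limit $\lambda$ such that
$\lambda_i^\kappa=\lambda_i>\sup_{j<i}\lambda_j$, and such that
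$\lambda_0\ge\theta$ if $\theta<\lambda$. The \emph{level} of $x<\lambda$ is
$\ell(x)=\min\{i:x<\lambda_i\}$.

Call $G\in\gH$ \emph{tidy} if its set of nodes is $\lambda$ and each $\lambda_i$
is a $\lambda_i$-closed set in $G$. By \ref{closed}, any member of $\gH$ is an
increasing union of $\lambda_i$-closed sets of cardinality $\lambda_i$
$(i<\tau)$. So it is isomorphic to a tidy one.

Let $G$ be tidy and $A\in[\lambda_i]^\kappa$. Then $|N_G(A)|\le\lambda_j$ for
some $j\ge i$, and so $N_G(A)\subseteq\lambda_j$. Let $h_G(A)$ be the least
$j<\tau$ with $N_G(A)\subseteq\lambda_j$. Note that $h_G(A)\le i$ if
$\theta<\lambda$. Let
\[
G|i=\bigl(G\rest\lambda_i,\ h_G\rest[\lambda_i]^\kappa\bigr),\qquad
e_G(x)=\bigl(x,\ G|\ell(x)\bigr)\quad(x<\lambda).
\]
There are at most $2^{\lambda_i}$ possibilities for $G|i$, and $G|i$ determines
$G|j$ for $j<i$.

We let $G^*$ be the union of the images of all the tidy graphs. That is, its
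nodes are all the $e_G(x)$, and its edges are all the pairs $\{e_G(x),e_G(y)\}$
with $G$ tidy and $\{x,y\}$ an edge of $G$. Give $e_G(x)$ the level $\ell(x)$.
For $j<\tau$ there are at most $2^{\lambda_j}<\lambda$ nodes of level $\le j$, so
$G^*$ has cardinality $\lambda$.
\begin{enumerate}
\item[$(*)_1$] Every neighbour of $e_G(y)$ of level $\le\ell(y)$ has the form
$e_G(x)$, with $x$ adjacent to $y$ in $G$. Hence $e_G$ is a strong embedding.
\end{enumerate}
[Why? The neighbour is $e_{G'}(x)$ for some tidy $G'$ in which $x,y$ are adjacent
and for which $e_{G'}(y)=e_G(y)$. So $G'|\ell(y)=G|\ell(y)$. As
$\ell(x)\le\ell(y)$, we get that $e_{G'}(x)=e_G(x)$ and that $x,y$ are adjacent
in $G$.]
\begin{enumerate}
\item[$(*)_2$] If $C$ is a set of $\kappa$ nodes of level $i$, then the levels of
the members of $N_{G^*}(C)$ are bounded in $\tau$. If $\theta<\lambda$, they are
all $\le i$.
\end{enumerate}
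[Why? Let $A$ be the set of first coordinates of the members of $C$, and suppose
$e_G(y)\in N_{G^*}(C)$ has level $>i$. By $(*)_1$, $C=e_G[A]$ and $y\in N_G(A)$.
So $A\in[\lambda_i]^\kappa$ and $\ell(y)\le h_G(A)$. This bound depends only on
$C$, since $G|i$ is the second coordinate of each member of $C$. If
$\theta<\lambda$ the bound is $\le i$, so there is no such $e_G(y)$.]

\smallskip
It remains to show that $G^*$ omits $K_{\kappa,\theta}$. Suppose $P,Q$ are the
sides of a copy, with $|P|=\kappa$ and $|Q|=\theta$. Since $\tau\le\kappa<\theta$
or $\tau<\cf(\theta)$, the set $Q$ has $\kappa$ nodes on a single level $i$. By
$(*)_2$, $P$ meets fewer than $\tau$ levels. As $\tau\le\cf(\kappa)$, it too has
$\kappa$ nodes on a single level $j$. By $(*)_2$ again, the levels in $Q$ are
bounded, so $\theta=|Q|<\lambda$.

Now the second part of $(*)_2$ applies: all levels in $P$ are $\le i$, and all
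levels in $Q$ are $\le j$. In particular $i=j$. Take $e_G(y)\in Q$ of level $i$.
By $(*)_1$, $P\subseteq e_G[\lambda]$. Applying $(*)_1$ to a member of $P$ of
level $i$, we get $Q\subseteq e_G[\lambda]$ as well. Since $e_G$ is a strong
embedding, $G$ contains $K_{\kappa,\theta}$, a contradiction.
\end{proof}

\section{The characterization}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $(a)\Rightarrow(b)\Rightarrow(c)$, and in both parts
$2^{<\lambda}=\lambda$.

\medskip\noindent
1) If $(d)_1$ holds, then $(a)$ holds by \ref{sing}. If $(d)_1$ fails, one of the
following cases occurs, and in each of them $(c)$ fails.

\smallskip\noindent
\underline{Case 1}: $\kappa=\theta$ and $\cf(\kappa)=\cf(\lambda)$. Use
\ref{equal}.

\smallskip\noindent
\underline{Case 2}: $\cf(\kappa)<\cf(\lambda)$ and $\theta$ is a limit cardinal.
Then $\kappa<\lambda$. Use \ref{tree} with $\mu=\kappa$ and clause $(A)$.

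\smallskip\noindent
\underline{Case 3}: $\cf(\kappa)<\cf(\lambda)$ and $\theta$ is a successor
cardinal. Then $\theta<\lambda$, so $\mu=2^\theta$ satisfies
$\theta\le\mu=\mu^\kappa<\lambda$. Use \ref{tree} with clause $(B)$.

\medskip\noindent
2) If $(d)_2$ holds, then $(a)$ holds by \ref{succ}. Suppose $(d)_2$ fails. If
$\kappa=\lambda$, then $(c)$ fails by \ref{equal}. Otherwise $\kappa\le\mu$, so
$\cf(\kappa)<\cf(\lambda)$, and by \ref{tree} it suffices to check clause $(B)$
for $\mu$. As $2^{<\mu}=\mu$, there are only $\mu$ bounded subsets of $\mu$. If
$\theta\le\mu$ we are done. If $\theta=\mu^+$, then $\mu^\kappa>\mu$ by the
failure of $(d)_2$. So some member of $[\mu]^\kappa$ is unbounded in $\mu$, which
gives $\cf(\mu)\le\kappa$.
\end{proof}

\end{document}
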